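\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\Prim}{\mathcal{P}}
\newcommand{\Ain}{\mathcal{A}_L^{\rm in}}
\newcommand{\Aout}{\mathcal{A}_L^{\rm out}}
\newcommand{\Rin}{R_{\rm in}}
\newcommand{\Rout}{R_{\rm out}}
\newcommand{\Tin}{T_{\rm in}}
\newcommand{\Tout}{T_{\rm out}}
\newcommand{\di}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

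\title{Wrinkling in the Lam\'e problem:\\ a short proof of $\Gamma$-convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Marziani's compactness and $\Gamma$-convergence theorem for the excess F\"oppl--von K\'arm\'an energy of a radially stretched annulus of thickness $h\to0$. The recovery sequence comes from a single convolution of the limiting measure, at a scale slightly below $h^{1/3}$. At that scale the convolution violates the arclength constraint at negligible cost. The constraint therefore need not be restored, and no cut-off at the free boundary is required. The lower bound and the absolute continuity of the radial derivative of the limit follow together from the Cauchy--Schwarz inequality.
\end{abstract}

\noindent\textbf{Keywords:} wrinkling, thin elastic sheets, $\Gamma$-convergence, recovery sequence.

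\medskip
\noindent\textbf{MSC (2020):} 49J45, 74K20, 74G65.

\section{Introduction}

When a thin annular sheet is pulled hard enough at its inner edge, the material circles near that edge move inwards and become too long for their new position. They dispose of the extra length by wrinkling, while the outer part of the sheet stays taut. This is the Lam\'e problem, a basic example of wrinkling under tension \cite{DSVAC}.

Let $\Omega:=\{x\in\R^2\colon\Rin<|x|<\Rout\}$ with $\Rin>0$, and let $h$ be the thickness. An in-plane displacement $u$ and an out-of-plane displacement $\xi$ have the F\"oppl--von K\'arm\'an energy
\begin{equation}\label{eq:Eh}
\begin{split}
E_h(u,\xi):={}&\frac12\int_\Omega\Big(\big|e(u)+\tfrac12\nabla\xi\otimes\nabla\xi\big|^2+h^2|\nabla^2\xi|^2\Big)\di x\\
&+\Tin\int_{|x|=\Rin}u\cdot\frac{x}{|x|}\di\mathcal H^1-\Tout\int_{|x|=\Rout}u\cdot\frac{x}{|x|}\di\mathcal H^1,
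\end{split}
\end{equation}
where $e(u)$ is the symmetric gradient and $\Tin>\Tout>0$ are the loads.

For a nonlinear version of this model, Bella and Kohn \cite{BK} showed that the minimal energy exceeds the relaxed minimum $\mathcal E_0$ by an amount of order $h$. Bella \cite{Be} identified the prefactor in a rectangular model of the transition from flat to wrinkled. Bella and Marziani \cite{BM} then found the $\Gamma$-limit of $(E_h-\mathcal E_0)/h$ for that model. The result for the annulus is due to Marziani \cite[Theorem~3.5]{Ma}. The limit is a convex functional of a measure $\mu(r,k)$, which records how much length is stored at radius $r$ by wrinkles of frequency $k$. The marginal of $\mu$ in $r$ is a prescribed function $m$, the excess arclength.

The purpose of this paper is to give a simpler proof of Marziani's theorem, stated below as Theorem~\ref{thm:main}. The further results of \cite[Section~6]{Ma}, on minimizers of the limit, are not discussed.

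Most of the work in \cite{BM,Ma} lies in the upper bound. Put $L:=h^{-1/2}$. In \cite{Ma} the measure is disintegrated, discretized in $k$, extended by a dilation, and mollified in $r$ at a scale larger than $L^{-2/3}$. The resulting error in the constraint is too expensive, so the amplitudes are multiplied by a correcting factor and cut off near the free boundary at a second scale. The singular derivatives of these two factors must then be followed through every term of the energy.

We mollify at a scale $\eta$ \emph{smaller} than $L^{-2/3}$ and make no correction. Two observations allow this.
\begin{itemize}
\item Extend $\mu$ by even reflection at $r=\Rin$. The second derivative of its marginal is then a finite measure. Consequently the error in the constraint and the wrinkles that leak into the taut region together cost $O(L^2\eta^3)$.
\item All other errors are controlled by the mollification $W_\eta$ of one fixed function $W\in L^1$, essentially the energy density of $\mu$. The largest is of order $L^{-2}\eta^{-2}\int W_\eta^2$. This is $o(L^{-2}\eta^{-3})$, because an integrable function does not concentrate.
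\end{itemize}
Both costs vanish if $L^2\eta^3\to0$ slowly enough.

Several ingredients are taken from earlier work. The formulation in terms of measures, the rounding of frequencies to a coarse lattice, and the convolution of squared amplitudes with an exponential kernel come from \cite{BM,Ma}. The in-plane displacement is a mean-zero version of the one in \cite{Be,Ma}. The first step of the compactness proof condenses the argument of \cite{Ma}. For the lower bound we replace Reshetnyak's theorem by the standard duality argument for functionals of Benamou--Brenier type (compare \cite[Proposition~5.18]{Sa}). Everything we need is proved below.

Section~\ref{sec:prelim} introduces the relaxed solution and the rescaled energy, and Section~\ref{sec:main} states the theorem. Compactness and the lower bound are proved in Section~\ref{sec:lower}, and the upper bound in Section~\ref{sec:upper}.

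\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
\begin{enumerate}[label=$(\alph*)$]
\item $I:=(\Rin,\Rout)$ and $Q:=I\times\R$. A dot is a derivative of a function of one variable, and $t_+:=\max\{t,0\}$.
\item If $f(r,\theta)$ is periodic in $\theta$, then $\av f$ is its mean over a period and $\|f\|:=\av{f^2}^{1/2}$. Both are functions of $r$.
\item For a measure $\mu$ in the variables $(r,k)$, the \emph{marginal} is its push-forward under $(r,k)\mapsto r$, and $\mu_{,r}$ is its distributional derivative in $r$.
\item $a\lesssim b$ means $a\le Cb$. The constant may depend on the radii and the loads, on the energy bound in Section~\ref{sec:lower}, and on the given measure $\mu$ in Section~\ref{sec:upper}. It depends on nothing else.
\end{enumerate}

\subsection{The relaxed problem}
As in \cite{Ma}, we assume
\begin{equation}\label{eq:hyp}
\Tin\Rin<\Tout\Rout,\qquad \frac{\Tin}{\Tout}>\frac{2\Rout^2}{\Rin^2+\Rout^2}.
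\end{equation}
The relaxed radial displacement $u^\star$ is the solution of
\begin{equation}\label{eq:EL}
\frac{\rm d}{{\rm d}r}(r\dot u^\star)=\frac{u^\star_+}{r}\quad\text{in }I,\qquad \dot u^\star(\Rin)=\Tin,\qquad\dot u^\star(\Rout)=\Tout .
\end{equation}
It is explicit. Put $\tau:=\Tin\Rin$. The function $R\mapsto\frac\tau2(R^{-1}+R\Rout^{-2})$ decreases on $I$, and by \eqref{eq:hyp} it takes the value $\Tout$ at exactly one point $R_0\in I$. Substitution in \eqref{eq:EL} shows that\footnote{A different outer branch is displayed in \cite[Remark~2.2]{Ma}. We follow the characterization \eqref{eq:EL} of $u^\star$ given in \cite[Lemma~2.1]{Ma}.}
\[
u^\star(r)=\tau\log\frac r{R_0}\quad(r\le R_0),\qquad
u^\star(r)=\frac\tau2\Big(\frac r{R_0}-\frac{R_0}r\Big)\quad(r\ge R_0).
\]
We set
\[
p:=r\dot u^\star,\qquad m:=2r(u^\star_+-u^\star).
\]
Only the following facts will be used. The weight $p$ is continuous and positive on $\bar I$. The excess arclength $m$ is continuous, equals the smooth function $-2ru^\star$ on $[\Rin,R_0]$, and vanishes for $r\ge R_0$. Finally, $u^\star>0$ for $r>R_0$, and $u^\star_+\lesssim(r-R_0)_+$.

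\subsection{Scaling of the energy}
By \eqref{eq:EL}, the stress $\Sigma:=\dot u^\star e_r\otimes e_r+r^{-1}u^\star_+e_\theta\otimes e_\theta$ is divergence free and balances the loads. With $\mathcal E_0=-\frac12\int_\Omega|\Sigma|^2$, integration by parts gives
\[
E_h-\mathcal E_0=\frac12\int_\Omega\Big(\big|e(u)+\tfrac12\nabla\xi\otimes\nabla\xi-\Sigma\big|^2+\Sigma\nabla\xi\cdot\nabla\xi+h^2|\nabla^2\xi|^2\Big)\di x .
\]
Pass to polar coordinates, let $L=h^{-1/2}$, and take $(u_r,Lu_\theta,L\xi)(r,\theta/L)$ as the new unknowns, keeping the names $(u_r,u_\theta,\xi)$. The admissible classes $\Ain$ and $\Aout$ consist of the pairs $(u_r,u_\theta)\in W^{1,2}_{\rm loc}(Q;\R^2)$ and the functions $\xi\in W^{2,2}_{\rm loc}(Q)$, respectively, that are $2\pi L$-periodic in $\theta$. Introduce the strains
\begin{align*}
S_{rr}&:=L\Big(\partial_ru_r+\frac{(\partial_r\xi)^2}{2L^2}-\dot u^\star\Big),\\
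S_{\theta\theta}&:=L\Big(\frac{u_r}r+\frac{\partial_\theta u_\theta}r+\frac{(\partial_\theta\xi)^2}{2r^2}-\frac{u^\star_+}r\Big),\\
S_{r\theta}&:=\frac1{2r}\big(L^2\partial_\theta u_r+r\partial_ru_\theta-u_\theta+\partial_r\xi\,\partial_\theta\xi\big).
\end{align*}
The functional that represents $(E_h-\mathcal E_0)/h$ in \cite{Ma} (see Remark~\ref{rem:main}$(ii)$) is
\begin{equation}\label{eq:FL}
\F_L(u_r,u_\theta,\xi):=\G(\xi)+\Rem_L(u_r,u_\theta,\xi),
\end{equation}
where we have separated the leading part
\[
\G(\xi):=\pi\int_I\Big(p\,\|\partial_r\xi\|^2+\frac{\|\partial_{\theta\theta}\xi\|^2}{r^3}\Big)\di r
\]
from the nonnegative remainder
\[
\begin{split}
\Rem_L:=\pi\int_I\Big(&\|S_{rr}\|^2+\|S_{\theta\theta}\|^2+2\|S_{r\theta}\|^2+\frac{L^2u^\star_+}{r^3}\|\partial_\theta\xi\|^2\\
&+\frac{\|\partial_{rr}\xi\|^2}{L^4}+\frac{2\|\partial_{r\theta}\xi\|^2}{L^2r^2}\Big)\,r\di r .
\end{split}
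\]

\section{Passage to measures and $\Gamma$-convergence}\label{sec:main}

Let $\phi_0:=1$, $\phi_k(\theta):=\sqrt2\sin k\theta$ for $k>0$, and $\phi_k(\theta):=\sqrt2\cos k\theta$ for $k<0$. Every $\xi\in\Aout$ has an expansion $\xi=\sum_{k\in\Z/L}a_k(r)\phi_k(\theta)$. Since $\dot\phi_k=k\phi_{-k}$, Parseval's identity reads
\begin{equation}\label{eq:parseval}
\|\partial_r^i\partial_\theta^n\xi\|^2=\sum_k k^{2n}\big(a_k^{(i)}\big)^2 .
\end{equation}

\begin{definition}[Frequency measure and convergence]\label{def:conv}
For $\xi\in\Aout$ set
\[
\mu^L(\xi):=\sum_{k\in\Z/L}k^2a_k^2(r)\di r\otimes\delta_k\quad\text{on }Q.
\]
A family $(u_r^L,u_\theta^L,\xi^L)\in\Ain\times\Aout$ converges to a finite nonnegative measure $\mu$ on $Q$ if $(\mu^L(\xi^L),\mu^L_{,r}(\xi^L))\overset{*}{\rightharpoonup}(\mu,\mu_{,r})$ as $L\to\infty$.
\end{definition}

Let $\M_\infty$ be the set of finite nonnegative measures $\mu$ on $Q$ that have marginal $m\di r$ and for which $\mu_{,r}$ is a finite measure with $\mu_{,r}\ll\mu$. The condition on the marginal says that $\mu$ vanishes on $[R_0,\Rout)\times\R$ and has marginal $-2ru^\star\di r$ on $(\Rin,R_0)$. For $\mu\in\M_\infty$ define
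\begin{equation}\label{eq:Finf}
\F_\infty(\mu):=\pi\int_Q\Big(p(r)\frac{g^2}{4k^2}+\frac{k^2}{r^3}\Big)\di\mu,\qquad g:=\frac{{\rm d}\mu_{,r}}{{\rm d}\mu}.
\end{equation}
At $k=0$ the quotient $g^2/k^2$ is read as $0$ if $g=0$ and as $+\infty$ otherwise. Outside $\M_\infty$ we put $\F_\infty:=+\infty$.

\begin{theorem}[{Marziani \cite[Theorem~3.5]{Ma}}]\label{thm:main}
Assume \eqref{eq:hyp}, and let $L\to\infty$.
\begin{itemize}
\item[$a)$] $($Compactness$)$. If $\sup_L\F_L(u_r^L,u_\theta^L,\xi^L)<\infty$, then a subsequence of $(u_r^L,u_\theta^L,\xi^L)$ converges to some $\mu\in\M_\infty$.
\item[$b)$] $(\Gamma$-convergence$)$. Every family that converges to a measure $\mu$ satisfies
\[
\liminf_{L\to\infty}\F_L(u_r^L,u_\theta^L,\xi^L)\ge\F_\infty(\mu).
\]
For every $\mu\in\M_\infty$ there is a family that converges to $\mu$ and satisfies
\[
\limsup_{L\to\infty}\F_L(u_r^L,u_\theta^L,\xi^L)\le\F_\infty(\mu).
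\]
\end{itemize}
\end{theorem}

The theorem follows from Propositions~\ref{prop:lower} and~\ref{prop:upper}. The next remark is not used in the proof.

\begin{remark}\label{rem:main}
$(i)$ If $\F_\infty(\mu)<\infty$, then $g=0$ $\mu$-a.e.\ on $\{k=0\}$. By Lemma~\ref{lem:bands} with $A=\{0\}$, the part of $\mu$ on this line has constant density, and this density vanishes for $r>R_0$. So $\mu(\{k=0\})=0$, and declaring the integrand infinite on the whole line gives the same $\F_\infty$.

$(ii)$ Following \cite{Ma}, formula \eqref{eq:FL} omits the first-order terms of the Hessian in polar coordinates. Including them replaces $\partial_{r\theta}\xi$ by $\partial_{r\theta}\xi-\partial_\theta\xi/r$ and $\partial_{\theta\theta}\xi$ by $\partial_{\theta\theta}\xi+r\partial_r\xi/L^2$. By the triangle inequality, this changes $\F_L^{1/2}$ by at most $CL^{-1}\big(\int_I(\|\partial_r\xi\|^2+\|\partial_\theta\xi\|^2)\di r\big)^{1/2}$. Step~1 of Proposition~\ref{prop:lower} does not use the bending terms, so the change is $O(1/L)$ whenever either energy is bounded. The theorem thus holds for the exact rescaling of \eqref{eq:Eh} as well.
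\end{remark}

\section{Compactness and lower bound}\label{sec:lower}

\begin{prop}[Compactness and lower bound]\label{prop:lower}
Suppose that $\F_L(u_r^L,u_\theta^L,\xi^L)$ is bounded along a sequence $L\to\infty$. Then a subsequence converges to some $\mu\in\M_\infty$, and along it $\liminf\G(\xi^L)\ge\F_\infty(\mu)$.
\end{prop}

This gives part $a)$. It also gives the first inequality in $b)$: if the lower limit there is finite, apply the proposition to a sequence that attains it and use $\F_L\ge\G$.

\begin{proof}
We drop the superscript $L$ on the displacements and write $\mu^L:=\mu^L(\xi)$.

\medskip\noindent
\textit{Step 1: the constraint.} Let $q:=\|\partial_\theta\xi\|^2$ and $U:=\av{u_r}-u^\star$. By Jensen's inequality, the means
\[
\av{S_{rr}}=L\dot U+\frac{\|\partial_r\xi\|^2}{2L},\qquad
\av{S_{\theta\theta}}=\frac L{2r^2}\,(2rU+q-m)
\]
are bounded in $L^2(I)$. Since $\int_I\|\partial_r\xi\|^2\di r\lesssim1$, the first identity gives $\int_I|\dot U|\di r\lesssim1/L$. On $I':=(\frac12(R_0+\Rout),\Rout)$ we have $m=0$ and $u^\star\gtrsim1$, so the fourth term of $\Rem_L$ gives $\int_{I'}q\di r\lesssim L^{-2}$. The second identity then gives $\int_{I'}|U|\di r\lesssim1/L$. Hence $\sup_I|U|\lesssim1/L$, and the second identity now yields
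\begin{equation}\label{eq:qm}
\|q-m\|_{L^2(I)}\lesssim1/L .
\end{equation}

\noindent
\textit{Step 2: compactness.} The marginal of $\mu^L$ is $q\di r$. By \eqref{eq:parseval} and \eqref{eq:qm},
\begin{gather*}
\int_Q(1+k^2)\di\mu^L=\int_I\big(q+\|\partial_{\theta\theta}\xi\|^2\big)\di r\lesssim1,\\
|\mu^L_{,r}|(Q)=\sum_k\int_I2k^2|a_k\dot a_k|\di r\le\int_I\big(\|\partial_r\xi\|^2+\|\partial_{\theta\theta}\xi\|^2\big)\di r\lesssim1 .
\end{gather*}
Along a subsequence, therefore, $\mu^L$ and $\mu^L_{,r}$ converge weakly-$*$ to finite measures. If $\mu$ is the first limit, the second is $\mu_{,r}$, because differentiation is continuous on distributions. The bound on $\int k^2\di\mu^L$ prevents mass from escaping to $|k|=\infty$, so \eqref{eq:qm} shows that $\mu$ has marginal $m\di r$.

\medskip\noindent
\textit{Step 3: absolute continuity and lower bound.} For $\varphi\in C_c(Q)$, the Cauchy--Schwarz inequality gives
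\[
\Big|\frac12\int_Qp\varphi\di\mu^L_{,r}\Big|^2
=\Big|\sum_k\int_Ip\,\dot a_k\,k^2a_k\,\varphi(r,k)\di r\Big|^2
\le\int_Ip\|\partial_r\xi\|^2\di r\int_Q\varphi^2pk^2\di\mu^L .
\]
With $\Lambda:=\liminf\int_Ip\|\partial_r\xi\|^2\di r$, we obtain in the limit
\[
\Big|\frac12\int_Qp\varphi\di\mu_{,r}\Big|^2\le\Lambda\int_Q\varphi^2pk^2\di\mu .
\]
The Riesz representation theorem in $L^2(pk^2\mu)$ provides $f$ with $\mu_{,r}=2k^2f\mu$ and $\int_Qf^2pk^2\di\mu\le\Lambda$. Thus $\mu\in\M_\infty$, with $g=2k^2f$ and $\int_Qp\,g^2/(4k^2)\di\mu\le\Lambda$. Since $k^2/r^3$ is continuous and nonnegative, we also have
\[
\int_Q\frac{k^2}{r^3}\di\mu\le\liminf\int_Q\frac{k^2}{r^3}\di\mu^L=\liminf\int_I\frac{\|\partial_{\theta\theta}\xi\|^2}{r^3}\di r .
\]
Adding the two bounds finishes the proof.
\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{prop}[Upper bound]\label{prop:upper}
For every $\mu\in\M_\infty$ there are $(u_r^L,u_\theta^L,\xi^L)\in\Ain\times\Aout$ that converge to $\mu$ and satisfy $\limsup_{L\to\infty}\F_L(u_r^L,u_\theta^L,\xi^L)\le\F_\infty(\mu)$.
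\end{prop}

\noindent\textbf{Plan of the proof.}
The construction depends on a frequency spacing $\omega\in\Z/L$ and a mollification length $\eta$. Until the last step, these are arbitrary functions of $L\ge1$ with values in $(0,1]$ that tend to zero. Lemma~\ref{lem:out} estimates the out-of-plane displacement, and Lemma~\ref{lem:in} adds the in-plane displacement. We then choose $\omega$ and $\eta$.

\medskip
\noindent\textbf{Reflection of $\mu$.}
Fix $\mu\in\M_\infty$ and let $g={\rm d}\mu_{,r}/{\rm d}\mu$. Extend $\mu$, $m$ and $g$ by zero to $r\ge\Rout$. Then reflect across $r=\Rin$, evenly for $\mu$ and $m$, and oddly for $g$. We keep the same names, so that $\mu$ is now a finite measure on $\R^2$ with marginal $m\di r$.

For $f\in L^1(\mu)$ the marginal of $f\mu$ is absolutely continuous. We denote its density by $[f]\in L^1(\R)$. For instance, $[1]=m$.

\begin{lemma}\label{lem:bands}
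Let $A\subset\R$ be a Borel set and $\chi_A=\chi_A(k)$ its characteristic function. Then $[\chi_A]\in W^{1,1}(\R)$, with derivative $[\chi_Ag]$.
\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(I)$. By the definition of $g$,
\[
\int\dot\psi(r)\zeta(k)\di\mu=-\int\psi(r)\zeta(k)\,g\di\mu\qquad\text{for all }\zeta\in C_c^\infty(\R).
\]
Each side is the integral of $\zeta$ against a finite measure on $\R$, so the identity also holds for $\zeta=\chi_A$. This proves the claim on $I$. Since $[\chi_A]$ vanishes on $(R_0,\Rout)$, its extension by zero and even reflection belongs to $W^{1,1}(\R)$, and the derivative is extended oddly.
\end{proof}

\noindent\textbf{Construction of the out-of-plane displacement.}
The kernel $\rho(t):=\frac1{2\eta}e^{-|t|/\eta}$ has integral one and satisfies
\begin{equation}\label{eq:kernel}
|\dot\rho|=\rho/\eta\quad\text{a.e.},\qquad \rho-\delta_0=\eta^2\ddot\rho\quad\text{in distributions}.
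\end{equation}
For $j\in\omega\Z\setminus\{0\}$ let $A_j:=[j-\omega,j)$ if $j>0$, and $A_j:=[j,j+\omega)$ if $j<0$. These intervals partition $\R$, and
\begin{equation}\label{eq:round}
|k|\le|j|\le|k|+\omega\qquad\text{for }k\in A_j .
\end{equation}
Define
\begin{equation}\label{eq:xi}
B_j:=\rho*[\chi_{A_j}],\qquad a_j:=\frac{\sqrt{B_j}}{|j|},\qquad
\xi(r,\theta):=\sum_{0<|j|\le L}a_j(r)\phi_j(\theta).
\end{equation}
By Lemma~\ref{lem:bands}, $B_j$ is of class $C^2$, with $\dot B_j=\rho*[\chi_{A_j}g]$ and $\ddot B_j=\dot\rho*[\chi_{A_j}g]$. As $\rho>0$, each $B_j$ is either identically zero or everywhere positive. Hence $\xi$ is a trigonometric polynomial in $\theta$, of period $2\pi/\omega$, with $C^2$ coefficients. Since $\omega L$ is an integer, $\xi\in\Aout$.

If $\F_\infty(\mu)<\infty$, we put
\[
W:=\Big[1+k^2+\frac{g^2}{4k^2}\Big]\in L^1(\R),\qquad W_\eta:=\rho*W .
\]
Note that $W$ depends only on $\mu$.

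\begin{lemma}[Properties of $\xi$]\label{lem:out}
As $L\to\infty$, we have $(\mu^L(\xi),\mu^L_{,r}(\xi))\overset{*}{\rightharpoonup}(\mu,\mu_{,r})$ on $Q$. If $\F_\infty(\mu)<\infty$, then moreover, with $q:=\|\partial_\theta\xi\|^2$,
\begin{gather}
\limsup_{L\to\infty}\G(\xi)\le\F_\infty(\mu),\label{eq:lead}\\
\|f\|^2+\eta^2\|\partial_rf\|^2\lesssim W_\eta\qquad\text{for }f\in\{\partial_r\xi,\ \partial_\theta\xi,\ \partial_{\theta\theta}\xi\},\label{eq:der}\\
\int_I\big((q-m)^2+u^\star_+q\big)\di r\lesssim\eta^3+L^{-4}\int_IW_\eta^2\di r .\label{eq:defect}
\end{gather}
\end{lemma}

\begin{proof}
\textit{Step 1: convergence.} Let $\varphi\in C_c^\infty(Q)$. For large $L$ it vanishes where $|k|>L$, and then
\[
\int\varphi\di\mu^L(\xi)=\sum_{j\neq0}\int_{\R\times A_j}\Big(\int_\R\rho(r-s)\varphi(r,j)\di r\Big)\di\mu(s,k).
\]
The inner integral differs from $\varphi(s,k)$ by at most $(\eta+\omega)\operatorname{Lip}\varphi$. So $\mu^L(\xi)\to\mu$ in distributions on $Q$, and the same follows for the $r$-derivatives. The total variations are at most $\mu(\R^2)$ and $\int|g|\di\mu$, respectively, so both convergences are weak-$*$.

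\medskip\noindent
\textit{Step 2: proof of \eqref{eq:lead} and \eqref{eq:der}.} Let $G_j:=\rho*[\chi_{A_j}g^2]$. From \eqref{eq:kernel} and the Cauchy--Schwarz inequality for the measure $\rho(r-s)\chi_{A_j}(k)\di\mu(s,k)$, we get
\[
|\dot B_j|\le B_j/\eta,\qquad|\dot B_j|\le\sqrt{B_jG_j},\qquad|\ddot B_j|\le\sqrt{B_jG_j}/\eta .
\]
For $B_j>0$ we have $|j|\dot a_j=\frac12\dot B_jB_j^{-1/2}$ and $|j|\ddot a_j=\frac12\ddot B_jB_j^{-1/2}-\frac14\dot B_j^2B_j^{-3/2}$. Therefore
\begin{equation}\label{eq:aj}
\dot a_j^2\le\frac{G_j}{4j^2},\qquad\eta^2\dot a_j^2\le a_j^2,\qquad\eta^2\ddot a_j^2\le\frac{G_j}{j^2}.
\end{equation}
Now sum over all $j\ne0$, using \eqref{eq:round} and $(|k|+\omega)^2\le k^2+2\omega(1+k^2)$:
\begin{equation}\label{eq:sums}
\sum_jB_j=\rho*m,\qquad
\sum_j\frac{G_j}{4j^2}\le\rho*\Big[\frac{g^2}{4k^2}\Big],\qquad
\sum_jj^2B_j\le\rho*[k^2]+2\omega W_\eta .
\end{equation}
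Each of these sums is at most $3W_\eta$, so \eqref{eq:der} follows from \eqref{eq:parseval} and \eqref{eq:aj}. The same formulas give
\[
\G(\xi)\le\pi\int_I\Big(p\;\rho*\Big[\frac{g^2}{4k^2}\Big]+\frac{\rho*[k^2]}{r^3}\Big)\di r+C\omega .
\]
The right-hand side tends to $\F_\infty(\mu)$, because $\rho*F\to F$ in $L^1(\R)$ for every $F\in L^1(\R)$.

\medskip\noindent
\textit{Step 3: proof of \eqref{eq:defect}.} By \eqref{eq:sums},
\begin{equation}\label{eq:tail}
0\le\rho*m-q=\sum_{|j|>L}B_j\le3L^{-2}W_\eta .
\end{equation}
The reflected function $m$ is continuous and piecewise smooth, with corners only at $2\Rin-R_0$, $\Rin$ and $R_0$. Thus $\ddot m$ is a finite measure supported in $[2\Rin-R_0,R_0]$, and \eqref{eq:kernel} gives
\[
\rho*m-m=\eta^2\rho*\ddot m .
\]
By Young's convolution inequality, $\int_\R(\rho*m-m)^2\di r\lesssim\eta^4\int_\R\rho^2\di t\lesssim\eta^3$. Together with \eqref{eq:tail}, this bounds the first term in \eqref{eq:defect}. For $r>R_0$ we have $m(r)=0$, so the same identity gives $q(r)\le(\rho*m)(r)\lesssim\eta^2\rho(r-R_0)$. Hence
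\[
\int_Iu^\star_+q\di r\lesssim\eta^2\int_0^\infty t\rho(t)\di t\lesssim\eta^3 .\qedhere
\]
\end{proof}

\noindent\textbf{Construction of the in-plane displacement.}
We choose $u_\theta$ to cancel the oscillation of $(\partial_\theta\xi)^2$ in $S_{\theta\theta}$, and then $u_r$ to cancel $S_{r\theta}$.

\begin{lemma}[Estimate of the remainder]\label{lem:in}
Let $\F_\infty(\mu)<\infty$ and let $\xi$ be given by \eqref{eq:xi}. Then there is $(u_r,u_\theta)\in\Ain$ with
\begin{equation}\label{eq:rem}
\Rem_L(u_r,u_\theta,\xi)\lesssim L^2\eta^3+\frac1{\omega^4L^2\eta^2}\int_I\big(W_\eta+W_\eta^2\big)\di r .
\end{equation}
\end{lemma}

\begin{proof}
For $f$ of period $2\pi/\omega$ in $\theta$, let $\Prim f$ be the $\theta$-primitive of $f-\av f$ that has mean zero. It has the same period, $\Prim$ commutes with $\partial_r$, and
\begin{equation}\label{eq:prim}
f=\av f+\Prim\partial_\theta f,\qquad\sup_\theta|\Prim f|\le\frac{4\pi}\omega\av{|f|}.
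\end{equation}
Define
\begin{gather*}
H:=\partial_r\xi\,\partial_{\theta\theta}\xi+\frac{(\partial_\theta\xi)^2}r,\qquad v:=-\Prim\Prim H,\qquad
z(r):=-r\int_{\Rin}^r\frac{\av{\partial_r\xi\,\partial_\theta\xi}(s)}{s^2}\di s,\\
u_r:=u^\star+\frac v{L^2},\qquad u_\theta:=z-\frac1{2r}\Prim\big((\partial_\theta\xi)^2\big).
\end{gather*}
Both $u_r$ and $u_\theta$ are of class $C^1$ on $\bar I\times\R$ and have period $2\pi/\omega$, so they are admissible.

Since $r\dot z-z=-\av{\partial_r\xi\,\partial_\theta\xi}$, we have
\[
r\partial_ru_\theta-u_\theta=-\av{\partial_r\xi\,\partial_\theta\xi}+\Prim\Big(\frac{(\partial_\theta\xi)^2}r-\partial_\theta\xi\,\partial_{r\theta}\xi\Big),
\]
while \eqref{eq:prim} gives
\[
\partial_r\xi\,\partial_\theta\xi=\av{\partial_r\xi\,\partial_\theta\xi}+\Prim\big(\partial_\theta\xi\,\partial_{r\theta}\xi+\partial_r\xi\,\partial_{\theta\theta}\xi\big).
\]
The sum of these two expressions is $\Prim H=-L^2\partial_\theta u_r$. Hence $S_{r\theta}=0$. Direct substitution gives the other two strains:
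\[
S_{rr}=\frac1L\Big(\partial_rv+\frac{(\partial_r\xi)^2}2\Big),\qquad
S_{\theta\theta}=\frac v{Lr}+\frac{L(q-m)}{2r^2}.
\]

By \eqref{eq:der} and the Cauchy--Schwarz inequality, the means of $|H|$, $|\partial_rH|$ and $|\partial_r\xi\,\partial_{r\theta}\xi|$ are all $\lesssim W_\eta/\eta$. Since $(\partial_r\xi)^2=\|\partial_r\xi\|^2+2\Prim(\partial_r\xi\,\partial_{r\theta}\xi)$, it follows from \eqref{eq:prim} that
\[
|v|+|\partial_rv|+(\partial_r\xi)^2\lesssim\frac{W_\eta}{\omega^2\eta}.
\]
The last two terms of $\Rem_L$ have integrand $\lesssim W_\eta/(L^2\eta^2)$, again by \eqref{eq:der}. Altogether,
\[
\Rem_L\lesssim\int_I\Big(\frac{W_\eta^2}{\omega^4L^2\eta^2}+L^2(q-m)^2+L^2u^\star_+q+\frac{W_\eta}{L^2\eta^2}\Big)\di r,
\]
and \eqref{eq:defect} yields \eqref{eq:rem}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Only large $L$ matter. If $\F_\infty(\mu)=\infty$, take $\omega=\eta=1/L$ and $u_r=u_\theta=0$. Lemma~\ref{lem:out} gives the convergence, and there is nothing else to prove.

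Let $\F_\infty(\mu)<\infty$. Define $\eps=\eps(L)>0$, $\eta$ and $\omega$ by
\[
\eps^8:=L^{-1/3}+\int_\R\big(W-L^{1/3}\big)_+\di r,\qquad
\eta:=\eps L^{-2/3},\qquad\omega:=\frac{\lceil\eps L\rceil}L .
\]
Since $W\in L^1(\R)$, we have $\eps\to0$. Also $\eps L\ge1$, so $\eps\le\omega\le2\eps$. Thus the parameters are admissible for large $L$, and $\eta\le\eps^8$. From $W\le L^{1/3}+(W-L^{1/3})_+$ and $\rho\le1/(2\eta)$ we obtain
\[
\eta\sup_\R W_\eta\le\eta L^{1/3}+\frac12\int_\R\big(W-L^{1/3}\big)_+\di r\le\eps^8 .
\]
As $\int_\R W_\eta=\int_\R W\lesssim1$, it follows that $\eta\int_I(W_\eta+W_\eta^2)\di r\lesssim\eps^8$. Since $L^2\eta^3=\eps^3$, the displacement of Lemma~\ref{lem:in} satisfies
\[
\Rem_L\lesssim\eps^3+\frac{\eps^8}{\eps^4\,\eps^3}\longrightarrow0 .
\]
By Lemma~\ref{lem:out} it converges to $\mu$, and $\limsup\F_L=\limsup\G(\xi)\le\F_\infty(\mu)$.
\end{proof}

\end{document}
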